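\documentclass[11pt, a4paper, oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\tY}{\widetilde{Y}}

\begin{document}
\title[$\Spin(7)$-manifolds from weighted hypersurfaces]
{$\Spin(7)$-Manifolds from Weighted Hypersurfaces: A Classification by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clancy used a computer to list the weighted projective spaces whose Calabi--Yau hypersurfaces are suitable for Joyce's construction of compact $\Spin(7)$-manifolds, and to find the resulting Betti numbers.
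We obtain both the list and the Betti numbers by hand, without a database of weights or reflexive polytopes.
The proof recovers his fourteen systems of weights, adds eleven that were overlooked, and corrects four rows of his table.
\end{abstract}

\maketitle

\section{Introduction}

Parallel transport around loops attaches a holonomy group to every connected Riemannian manifold.
Berger's list \cite{Berger} of the groups occurring in the simply-connected, irreducible, nonsymmetric case has two exceptional members, $G_2$ and $\Spin(7)$.
Metrics with holonomy $\Spin(7)$ were found locally by Bryant \cite{Bryant}, on complete manifolds by Bryant and Salamon \cite{BS}, and on compact manifolds by Joyce \cite{Joyce96}.

A later construction of Joyce \cite{Joyce99} starts from a Calabi--Yau 4-orbifold with an antiholomorphic involution.
Clancy \cite{Clancy} asked which hypersurfaces in weighted projective spaces can be used.
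His main result \cite[Prop.~6.5 and Table~4]{Clancy} is a list of fourteen systems of weights, four of them known to Joyce, with the Betti numbers of the manifolds they produce.
He finds the weights by a computer search through the 1,100,055 systems of \cite{LSW}.
He then passes to reflexive polytopes, lifts the involution to a resolution using secondary polytopes, and computes cohomology with Batyrev's formulae and the program PALP.
Further examples have since been obtained in other ways \cite{Lee,DY}, but we know of no second proof of this result.

We give a proof that can be checked by hand. It rests on three observations.
\begin{enumerate}
\item Quasismoothness along two coordinate lines reduces the search to one divisibility condition with small solutions.
\item Each crepant divisor is defined by a valuation which the involution preserves. Extracting these divisors in turn gives a resolution that is automatically projective and equivariant.
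\item The Betti numbers then come from a count of points, the genus of a curve, and the Euler characteristics of Milnor fibres.
\end{enumerate}
As in \cite{Clancy}, the metrics are supplied by Joyce's theorem. No result of \cite{Clancy} is assumed.

The outcome is Theorem \ref{thm:main}, and it shows that Clancy's statement needs amending.
He takes the odd weights to be $1$ modulo $4$, but they may also be $3$ modulo $4$.
For instance,
\[
z_0^8+z_1^8+z_2^8+z_3^8+z_5^3-z_4^4z_5=0\quad\text{in }\bbC\bbP^5_{3,3,3,3,4,8}
\]
meets all his requirements. The complete list has twenty-five members.
Four of his rows of Betti numbers also change, as explained in Section \ref{sec:results}.
All comparisons are with the arXiv version of \cite{Clancy}.

\section{Review of the construction}

Cohomology has rational coefficients throughout. For basic toric geometry we refer to \cite{Fulton}.

\subsection{Crepant resolutions}\label{sec:crepant}
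A point has \emph{type} $\frac1m(c_1,\dotsc,c_4)$ if it is modelled on $\bbC^4/\mu_m$, where the group $\mu_m$ of $m$th roots of unity acts faithfully with weights $c_i$.
We will always have $m\mid\sum c_i$.

Let $\zeta\in\mu_m$ multiply local coordinates $x_1,\dotsc,x_4$ by $\exp(2\pi\sqrt{-1}\,\theta_i)$, where $0\leq\theta_i<1$.
Write $\nu_\zeta(h)$ for the lowest degree occurring in a power series $h$ when $x_i$ is given degree $\theta_i$.
This valuation does not depend on the coordinates.
Indeed, another coordinate $x_i'$ with the same eigenvalue has $\nu_\zeta(x_i')\equiv\theta_i \pmod 1$, so $\nu_\zeta(x_i')\geq\theta_i$.
Thus each of the two valuations is at least the other.

We call $\zeta$ \emph{junior} if $\sum\theta_i=1$.
In toric terms, the vectors $(\theta_i)$ of the junior elements are the lattice points, other than vertices, of the tetrahedron spanned by the unit vectors.
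By \cite[Th.~1.4]{IR}, the orders of vanishing along the exceptional divisors of any crepant resolution are exactly the $\nu_\zeta$ with $\zeta$ junior.

We need only one obstruction. For toric resolutions it is a special case of the Hilbert basis criterion \cite[Th.~6.1]{DHZ} used by Clancy.

\begin{lem}\label{lem:obstruction}
Suppose that $0<c_i<m$ for all $i$, and that some $c_i$ equals $1$.
If $\frac1m(c_1,\dotsc,c_4)$ has a crepant resolution, then $\sum c_i=m$.
\end{lem}
\begin{proof}
Say $c_1=1$. The arc $u\mapsto(u^{c_1/m},\dotsc,u^{c_4/m})$ is holomorphic in the quotient, and lifts to the resolution by properness.
The function $x_1^m$ restricts to $u$ on it, so $x_1^m$ vanishes to order exactly $1$ along some divisor.
Its order along the proper transform of $\{x_1=0\}$ is $m$, so that divisor is exceptional.
Hence some junior element has $\theta_1=1/m$, and this forces $\theta_i=c_i/m$ for all $i$.
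\end{proof}

\subsection{Joyce's theorem}
The following is proved in \cite[\S\S4--5, Th.~5.14]{Joyce99}.

\begin{thm}[Joyce]\label{thm:joyce}
Let $\hat Y$ be a compact K\"ahler $4$-orbifold with $c_1=0$ and $h^{2,0}=0$.
Suppose that its singular set is nonempty, consists of points of type $\frac14(1,1,1,1)$, has simply-connected complement, and is the fixed set of an antiholomorphic involution $\tau$.
Then $\tau$ acts freely on the blow-up $\tY$ of the singular points.
Cutting out of $\tY/\tau$ tubular neighbourhoods of the images of the exceptional divisors, and gluing them back suitably, gives a compact simply-connected manifold $M$ with holonomy $\Spin(7)$.
\end{thm}

The cuts are made along finite quotients of $S^7$, which are rational homology spheres.
By Mayer--Vietoris, $M$ and $\tY/\tau$ have the same Betti numbers $b^i$.
Put $\chi=\chi(\tY)$, so that $\chi/2=2+2b^2-2b^3+b^4$.
Holonomy $\Spin(7)$ forces $\hat A(M)=1$, that is, $b^4_+-2b^4_-=25+b^2-b^3$ \cite[\S2]{Joyce99}. Therefore
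\begin{equation}\label{eq:b4}
b^4_+=\frac{\chi}{3}+7-b^2+b^3,\qquad b^4_-=\frac{\chi}{6}-9-b^2+b^3 .
\end{equation}

\section{Hypersurfaces in weighted projective spaces}\label{sec:hyp}

We recall some standard material; see \cite{IF}.
Let $\bbP=\bbC\bbP^5_{w_0,\dotsc,w_5}$, and let $f$ be a weighted homogeneous polynomial of degree $d=\sum w_i$.
Put $C=\{f=0\}\setminus\{0\}$ and $Y=C/\bbC^*\subset\bbP$.
We say $Y$ is \emph{quasismooth} if $f$ has no critical point other than $0$.
It is then \emph{well-formed} if any five weights have greatest common divisor $1$, and that of any four divides $d$.
Assume both conditions.

Then $Y$ is an orbifold with trivial canonical bundle.
Its singular set has codimension at least $2$, and consists of the points $y$ with nontrivial stabiliser $G_y\subset\bbC^*$.
Here $G_y=\mu_m$, where $m$ is the greatest common divisor of the weights of the nonzero coordinates of $y$.
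Let $V_m\subset\bbC^6$ be the subspace fixed by $\mu_m$. We use three facts.
\begin{itemize}
\item[(F1)] The type of $y$ is found by deleting one entry $0$ and one entry $d$ from the list of weights modulo $|G_y|$. These entries belong to the orbit direction and to the normal direction of $C$.
\item[(F2)] If $m\mid d$, then $f|_{V_m}$ has no critical point other than $0$. This is because $f$ is $\mu_m$-invariant, so along $V_m$ its derivatives in the other coordinates vanish.
\item[(F3)] Let $h$ be weighted homogeneous of degree $d$ in $r$ variables of weights $v_i$, with no critical point other than $0$. Then $\{h=0\}\setminus\{0\}$ is $(r-3)$-connected \cite[Th.~5.2]{Milnor}, and $\chi(\{h=1\})=1-\prod(1-d/v_i)$ \cite{MO}.
\end{itemize}

In particular $C$ is $3$-connected, so the Gysin sequence gives $b^2(Y)=1$ and $b^3(Y)=0$.
Removing a subvariety of codimension at least $2$ leaves $C$ simply-connected, so the smooth locus of $Y$ is simply-connected.

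\section{Antiholomorphic involutions}

The following are the conditions of \cite[Prop.~6.5]{Clancy}, with the invariance of $Y$ made explicit.

\begin{defn}\label{def:adm}
The weights are \emph{admissible} if $\bbP$ contains a well-formed quasismooth hypersurface $Y$ of degree $d=\sum w_i$ such that
\begin{itemize}
\item[(i)] some antiholomorphic involution $\tau$ of $\bbP$ preserves $Y$, and its fixed set in $Y$ is nonempty and consists of points of type $\frac14(1,1,1,1)$;
\item[(ii)] every singularity of $Y$ has a crepant resolution locally.
\end{itemize}
\end{defn}

The next statement is Clancy's \cite[Props.~5.3 and 6.1]{Clancy}, except that he has $a\equiv b\equiv1\pmod4$.
We replace his analysis of the automorphism group by an averaging argument.

\begin{prop}\label{prop:form}
After reordering, admissible weights have the form
\begin{equation}\label{eq:form}
\begin{gathered}
(a,a,b,b,4p,4q),\qquad d=4npq,\\
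a\equiv b\equiv\pm1\pmod 4,\qquad \gcd(p,q)=1,
\end{gathered}
\end{equation}
with $n$ an integer, $a\leq b$ and $p\leq q$. In suitable coordinates $\tau$ is induced by
\begin{equation}\label{eq:tau}
\tilde\tau(z_0,\dotsc,z_5)=(\bar z_1,-\bar z_0,\bar z_3,-\bar z_2,\bar z_4,\bar z_5).
\end{equation}
\end{prop}
\begin{proof}
Every automorphism of $\bbP$ comes from a graded automorphism of $R=\bbC[z_0,\dotsc,z_5]$, unique up to the action of $\bbC^*$ \cite[\S4]{Cox}.
So $\tau$ comes from an antilinear graded automorphism $T$, with $T^2=\lambda^j$ on $R_j$ for some $\lambda$.
As $T$ commutes with $T^2$, the number $\lambda$ is real, and we rescale so that $\lambda=\pm1$.
Now $T$ has finite order, so it preserves a Hermitian norm on each $R_j$.
Choose the coordinates of weight $j$ in the orthogonal complement of the products of elements of lower degree.
On this complement $T$ is a real structure if $\lambda^j=1$ and a quaternionic structure if $\lambda^j=-1$.
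Thus $\tau$ has a lift $\tilde\tau$ which conjugates the coordinates of the first kind, and acts on pairs of the second kind as in \eqref{eq:tau}.

Let $y=[z]\in Y$ be fixed. Then $\tilde\tau(z)=\xi^2\cdot z$ with $|\xi|=1$, so $\tilde\tau$ fixes $\xi\cdot z$.
If $\lambda=1$, then $C$ has a $5$-dimensional real locus and $\tau$ has infinitely many fixed points, contrary to (i).
So $\lambda=-1$. The odd weights therefore come in pairs, $d$ is even, and the coordinates of odd weight vanish at $y$.
By (F1) the weights modulo $4$ are $\epsilon,\epsilon,\epsilon,\epsilon,0,d$ with $\epsilon=\pm1$.
Taking them in this order gives \eqref{eq:tau} and the assertions about $a$ and $b$.

The point $y$ lies on the line $L=\{z_0=\dotsb=z_3=0\}$, so $\gcd(w_4,w_5)$ divides $4$.
Both vertices of $L$ are fixed by $\tau$. So each of them either lies on $Y$ and has weight $4$, or lies off $Y$ and has weight dividing $d$.
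If $4\mid d$, this proves \eqref{eq:form}.
Otherwise $w_5\equiv2\pmod 4$, and the $z_5$-vertex is off $Y$.
A point of $Y\cap L$ other than a vertex would have type $\frac12(1,1,1,1)$, which Lemma \ref{lem:obstruction} forbids.
So $f|_L$ is a constant times a power of $z_5$. By (F2) the exponent is $1$, which is absurd since $d>w_5$.
\end{proof}

From now on the weights and $\tau$ are as in \eqref{eq:form} and \eqref{eq:tau}.
As in \cite{Joyce99,Clancy}, varying $Y$ changes the number of fixed points.

\begin{lem}\label{lem:real}
A well-formed quasismooth $Y$ meets $L$ in $n$ points, all of type $\frac14(1,1,1,1)$.
If such a $Y$ exists, then for each $0\leq k<n/2$ there is a $\tau$-invariant one on which $\tau$ exchanges $k$ pairs of these points and has the other $n-2k$ as its fixed set.
\end{lem}
\begin{proof}
The restriction $f|_L$ is a binary form of degree $n$ in $z_4^q$ and $z_5^p$.
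By (F2) its roots are simple, and a vertex can be a root only if its weight is $4$. Now (F1) gives the first claim.

The fixed set of $\tau$ in $\bbP$ consists of the points of $L$ with $[z_4^q:z_5^p]$ real.
Since $d$ is even, $f\mapsto\overline{f\circ\tilde\tau}$ is a real structure on $R_d$.
The quasismooth polynomials form a nonempty Zariski open set, so they are dense among the real ones.
They therefore meet the nonempty open set of real $f$ for which $f|_L$ has simple roots, exactly $n-2k$ of them real.
\end{proof}

\section{Weights and singularities}

\subsection{Quasismooth weights}
Put $s=p+q$ and $g=\gcd(a,b)$.

\begin{lem}\label{lem:reduce}
The weights \eqref{eq:form} admit a well-formed quasismooth $Y$ if and only if either $(a,b,p,q)$ is one of
\begin{equation}\label{eq:sporadic}
(5,13,1,1),\qquad(1,5,2,5),\qquad(7,11,2,11),
\end{equation}
or there are $j\in\{1,2,3\}$ and $e\in\{1,3\}$, with $(j,e)\neq(1,3)$, and an integer $t$ prime to $e$, such that
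\begin{equation}\label{eq:main}
a=eg,\qquad b=a+2(j-1)s,\qquad s=gt,\qquad pq\mid jt+e.
\end{equation}
\end{lem}
\begin{proof}
Suppose $Y$ exists. Well-formedness gives $g\mid d$. Hence $g\mid s$, and $g$ is prime to $pq$.
Outside \eqref{eq:sporadic}, we will show that $b=a+2(j-1)s$ with $j\in\{1,2,3\}$, and that $a\mid 3s$.
This is enough, since then $g=\gcd(a,s)$, so $e=a/g$ divides $3$ and is prime to $t=s/g$, while $npq=g(jt+e)$.
If $a=b$ these claims hold with $j=e=1$, so assume $b\geq a+4$.

Let $\{c,c'\}=\{a,b\}$. If $c\nmid d$, then $Y$ contains the line with the two coordinates of weight $c$.
On that line $\partial f/\partial z_i$ vanishes identically unless $c\mid d-w_i$, and in any case it has a zero.
So at least two of the weights are congruent to $d$ modulo $c$. We conclude that
\begin{equation}\label{eq:Q}
c\mid d,\qquad\text{or}\quad c\mid d-c',\qquad\text{or}\quad d\equiv4p\equiv4q\pmod c.
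\end{equation}

Put $N=(a+b)/2=(np-1)q-p$. As $N>0$ we have $np\geq2$, so $b>N\geq q-p$.
The last alternative for $c=b$ would therefore give $p=q=1$, and then $b\mid a+2$, which is impossible.
So $d=\ell b$ with $\ell\equiv0$, or $d=\ell b+a$ with $\ell\equiv3\pmod4$.
This leaves three cases, and in each we apply \eqref{eq:Q} with $c=a$.

\emph{Case $d=4b$.} Here $b=a+2s$ and $d=4a+8s$.
The first two alternatives give $a\mid3s$. So does the third, as $a$ then divides $2s-p$ and $2s-q$.

\emph{Case $d=3b+a$.} Here $b=a+4s$ and $d=4a+12s$.
The first two alternatives give $a\mid 3s$.
In the third, $a$ divides $2p+3q$ and $q-p$, so $a\mid5$.
If $a=5$, then $p\equiv q\not\equiv0\pmod5$, and $npq=3s+5$ shows that $3p+5=rq$ for some $r$.
Then $r\equiv3\pmod 5$, so $3(q-p)\leq5$ and $p=q=1$. This is the first system in \eqref{eq:sporadic}.

\emph{Case $d\geq7b+a$.} Subtracting $8N$ gives
\[
8p-4(np-2)q\geq3(b-a)\geq12 .
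\]
Thus $q>p\geq2$, and the inequality excludes both $np\geq4$ and $np=3$.
So $p=2$, $n=1$ and $b-a=4$. Hence $a=q-4$, $b=q$ and $d=8q$.
By \eqref{eq:Q}, $a$ divides $8q$, $7q$ or $q-2$, so $a\mid7$. These are the other two systems in \eqref{eq:sporadic}.

Conversely, each system in the statement has $b\mid d$ or $d=3b+a$, and satisfies \eqref{eq:Q} for $c=a$.
So the monomials of degree $d$ have common zeros only on the lines above with $c\nmid d$.
On such a line two partial derivatives of a general $f$ are independent general binary forms, and have no common zero.
By Bertini's theorem a general $Y$ is quasismooth. It is well-formed because $g\mid s$.
\end{proof}

We now solve \eqref{eq:main} for odd $g$ and coprime $p\leq q$.

If $g=1$, then $pq\leq3s+3$, so $(p-3)(q-3)\leq12$ and $p\leq6$.
For each such $p$ we try the divisors $q$ of $jp+e$.

If $g\geq3$, then $pq\leq s+3$, so either $p=1$ or $(p,q)$ is $(2,3)$ or $(2,5)$.
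For these two pairs $s$ is prime, so $t=1$, and only $(2,3)$ with $j=e=3$ survives.
If $p=1$, then $q=gt-1$ divides $jt+e$.
For $t=1$ this says that $q$ is an even divisor of $j+e$.
For $t\geq2$ we have $2q>jt+e$, so $q=jt+e$, that is, $(g-j)t=e+1$.

The thirty-one solutions are listed in Table \ref{tab:solutions}, and all give weights of the form \eqref{eq:form}.

\begin{table}[htbp]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|}
\hline
$(j,e)$ & $(p,q)$ with $g=1$ & $(p,q)_g$ with $g\geq3$\\
\hline
$(1,1)$ & $(1,1)$, $(1,2)$, $(2,3)$ & $(1,2)_3$\\
$(2,1)$ & $(1,1)^*$, $(1,3)^*$, $(3,7)$ & $(1,5)_3^*$\\
$(2,3)$ & $(1,1)^*$ & $(1,11)_3^*$\\
$(3,1)$ & $(1,1)$, $(1,2)$, $(1,4)$, $(2,7)$, $(4,13)$, $(5,8)$ & $(1,2)_3$, $(1,4)_5$\\
$(3,3)$ & $(1,1)^*$, $(1,3)$, $(1,6)$, $(2,3)$, $(2,9)$, & $(1,2)_3^*$, $(1,6)_7$,\\
 & $(3,4)$, $(4,15)$, $(5,9)$, $(6,7)$ & $(1,9)_5^*$, $(2,3)_5^*$\\
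\hline
\end{tabular}
\bigskip
\caption{\label{tab:solutions}The solutions of \eqref{eq:main}. The starred ones are not admissible.}
\end{table}

When $j=2$ we have $b\mid d$, so $Y$ has points of type $\frac1b(a,a,4p,4q)$.
When $j=3$ we have $a\mid d$, so $Y$ has points of type $\frac1a(b,b,4p,4q)$.
After a change of generator, these types for the nine starred entries are, in reading order,
\begin{gather*}
\tfrac15(4,4,1,1),\qquad\tfrac19(7,7,1,3),\qquad\tfrac1{15}(12,12,1,5),\\
\tfrac17(6,6,1,1),\qquad\tfrac1{33}(27,27,1,11),\qquad\tfrac13(2,2,1,1),\\
\tfrac19(6,6,5,1),\qquad\tfrac1{15}(10,10,1,9),\qquad\tfrac1{15}(10,10,1,9).
\end{gather*}
Lemma \ref{lem:obstruction} excludes all nine.
The other twenty-two entries and the three systems \eqref{eq:sporadic} are the twenty-five rows of Table \ref{tab:results}.

\subsection{Equivariant resolutions}
Let $Y$ be quasismooth, with weights in Table \ref{tab:results}.
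Call a singular point \emph{full} if its type has no zero entry.
By (F1), a full point off $L$ has stabiliser $\mu_c$, where $c\in\{a,b\}$ divides $d$ and exactly two of the weights.
In the table this happens only twice, both times with $c=21$:
\begin{equation}\label{eq:full}
\begin{aligned}
(1,1,21,21,12,28)&:\quad\text{four points of type }\tfrac1{21}(1,1,7,12);\\
(21,21,49,49,4,24)&:\quad\text{eight points of type }\tfrac1{21}(7,7,1,6).
\end{aligned}
\end{equation}

For a root of unity $\zeta$ let $Y^\zeta=\{y\in Y:\zeta\in G_y\}$.
By (F1), if $\zeta$ is junior at one point of $Y^\zeta$ then it is junior at all of them, and we simply call it junior.

\begin{prop}\label{prop:resolution}
If $Y$ is $\tau$-invariant, it has a projective crepant resolution $\pi:\tY\to Y$ which is toric over each orbifold chart and to which $\tau$ lifts.
\end{prop}
\begin{proof}
The valuations $\nu_\zeta$ do not depend on coordinates, so they agree on overlapping charts along $Y^\zeta$.
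Since $\tilde\tau(\zeta\cdot z)=\bar\zeta\cdot\tilde\tau(z)$, the map $h\mapsto\overline{h\circ\tilde\tau}$ takes eigenfunctions of $\zeta$ to eigenfunctions with the \emph{same} eigenvalue.
Hence $\tau$ preserves each $\nu_\zeta$.

List the junior elements as $\zeta_1,\zeta_2,\dotsc$, with those of order $3$ first. Put $Y_0=Y$ and
\[
Y_i=\Proj\bigoplus_{r\geq0}\{h\in\mathcal O_{Y_{i-1}}:\nu_{\zeta_i}(h)\geq r\},
\]
where the condition is void away from the centre of the valuation.
By induction, over each chart these ideals are monomial, and $Y_i\to Y_{i-1}$ is the star subdivision at the lattice point $\zeta_i$.
The last term $\tY$ is therefore projective and crepant over $Y$, and $\tau$ lifts to it.
Over each chart it is given by a triangulation of the tetrahedron that uses every lattice point.
We must check that $\tY$ is smooth.

If the type has a zero entry, all junior points lie in one face.
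Smoothness then follows because a lattice triangle with no further lattice points is unimodular.
For $\frac14(1,1,1,1)$ we get four tetrahedra of total normalised volume $4$, so each is unimodular.

The two groups in \eqref{eq:full} are the products of $\frac13(1,1,1,0)$ with $\frac17(1,1,0,5)$ and with $\frac17(0,0,1,6)$.
The first step blows up $\bbC^3/\mu_3$, giving the chart $(x_1^3,x_2/x_1,x_3/x_1,x_4)$ and two like it.
In the first case $\mu_7$ acts on these with weights $(3,0,6,5)$, twice, and $(1,1,0,5)$.
In the second it acts with weights $(0,0,1,6)$, twice, and $(6,6,3,6)$.
Only the last has no zero entry, and it is of type $\frac17(1,1,1,4)$.
Its junior points are $\frac17(1,1,1,4)$ and $\frac17(2,2,2,1)$, which are collinear with the fourth vertex.
Subdividing at them in either order gives seven tetrahedra of total volume $7$, so again each is unimodular.
\end{proof}

Together with Proposition \ref{prop:form} and Lemmas \ref{lem:real} and \ref{lem:reduce}, this proves the classification.

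\begin{prop}\label{prop:list}
The admissible weights are exactly those of Table \ref{tab:results}.\qed
\end{prop}

\section{The Betti numbers of $M$}

Let $Y$ and $\tY$ be as in Proposition \ref{prop:resolution}, and let $\tau$ exchange $k<n/2$ pairs of points of $Y\cap L$.
Define the multiplicative function $J$ by $\sum_{m\mid r}J(m)=r^2$.

\begin{prop}\label{prop:betti}
Theorem \ref{thm:joyce} applies to the orbifold $\hat Y$ obtained by leaving the $n-2k$ fixed points unresolved.
The resulting manifold has $b^2=k$, except for the two systems \eqref{eq:full}, where $b^2=k+6$ and $b^2=k+8$ respectively. Moreover
\begin{align}
b^3&=\frac14\sum_{c\in\{a,b\}}\ \sum_{w\in\{4p,4q\}}
\bigl(\gcd(c,w)-1\bigr)\Bigl(\frac{d}{\lcm(c,w)}-1\Bigr)\Bigl(\frac dc-2\Bigr),\label{eq:b3}\\
\chi&=\frac1d\sum_{m\mid d}J(m)\prod_{i\,:\,m\mid w_i}\Bigl(1-\frac d{w_i}\Bigr).\label{eq:chi}
\end{align}
\end{prop}

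Formula \eqref{eq:chi} is due to Vafa \cite{Vafa}; see \cite{Batyrev} for its history.
Equation \eqref{eq:leray} below is a case of the McKay correspondence of Batyrev and Dais \cite{BD}.
We include short proofs of both.

\begin{proof}
Each fibre $\pi^{-1}(y)$ is the central fibre of a projective toric resolution.
Such a fibre has no odd cohomology, the exceptional divisors give a basis of its $H^2$, and its Euler characteristic is the number of maximal cones \cite[\S\S2--3]{HS}.
Here that number is $|G_y|$.

It follows that $R^1\pi_*\bbQ=R^3\pi_*\bbQ=0$, and that the classes of the exceptional divisors identify $R^2\pi_*\bbQ$ with $\bigoplus_{\zeta\text{ junior}}\bbQ_{Y^\zeta}$.
Also $\pi^*$ is injective, by Poincar\'e duality on $Y$. So the Leray spectral sequence gives
\begin{equation}\label{eq:leray}
H^i(\tY)\cong H^i(Y)\oplus\bigoplus_{\zeta\text{ junior}}H^{i-2}(Y^\zeta)\qquad(i\leq3).
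\end{equation}
In particular $H^2(\tY)$ is spanned by divisors, so $h^{2,0}(\hat Y)=0$.
The smooth locus of $\hat Y$ is simply-connected, since it contains that of $Y$ as a dense Zariski open set.
Finally $\hat Y$ is projective with trivial canonical bundle, and $\tau$ fixes just its singular points.
So Theorem \ref{thm:joyce} applies.

\emph{The second Betti number.}
A basis of $H^2(\tY)$ consists of the hyperplane class and one divisor $E$ for each junior $\zeta$ and each component of $Y^\zeta$.
Being antiholomorphic, $\tau$ negates the hyperplane class and sends $[E]$ to $-[\tau E]$.
It preserves each $\nu_\zeta$, so $b^2$ counts the pairs of components exchanged by $\tau$, summed over junior $\zeta$.
If $Y^\zeta$ has positive dimension, it is a weighted projective space or a hypersurface in one, and is connected.
Otherwise it consists of full points.

The points on $L$ have one junior element and contribute $k$.
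The points \eqref{eq:full} lie off $L$, so $\tau$ exchanges all of them in pairs.
Their junior elements with no zero entry are
\begin{gather*}
\tfrac1{21}(1,1,7,12),\quad\tfrac1{21}(2,2,14,3),\quad\tfrac1{21}(4,4,7,6)\quad\text{in the first case,}\\
\tfrac1{21}(7,7,1,6),\quad\tfrac1{21}(7,7,4,3)\quad\text{in the second.}
\end{gather*}
They contribute $2\cdot3=6$ and $4\cdot2=8$.

\emph{The third Betti number.}
Since $\tau$ exchanges $H^{i,3-i}$ with $H^{3-i,i}$, we have $2b^3=b^3(\tY)=\sum_{\zeta\text{ junior}} b^1(Y^\zeta)$.
If $\zeta$ fixes at most two coordinates, then $Y^\zeta$ is finite or a sphere.
If it fixes four, then $b^1(Y^\zeta)=0$ by (F2) and (F3).
It fixes three exactly when $1\neq\zeta\in\mu_m$ with $m=\gcd(c,w)$ for a pair $c,w$ in \eqref{eq:b3}.

In that case $Y^\zeta$ is a quasismooth curve of degree $d$ in $\bbC\bbP^2_{c,c,w}$.
By (F1), $\mu_m$ acts along it with type $\frac1m(0,1,1,-2)$, so it has $(m-1)/2$ junior elements.
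In Table \ref{tab:results} we have $c\mid d$ whenever $m>1$.
The curve can thus be deformed, through quasismooth curves, to $z^{d/w}=x_0^{d/c}+x_1^{d/c}$.
This is a cover of $\bbC\bbP^1$ of degree $r=d/\lcm(c,w)$, totally ramified over $d/c$ points and unramified elsewhere.
Hence $b^1(Y^\zeta)=(r-1)(d/c-2)$, which gives \eqref{eq:b3}.

\emph{The Euler characteristic.}
Write $\int$ for integration of constructible functions with respect to the Euler characteristic, so that $\chi=\int_Y|G_y|$.
Every torus orbit in $\bbP$ other than a vertex has Euler characteristic zero, so $\int_\bbP|G_y|=\sum w_i=d$.
The Milnor fibre $F=\{f=1\}$ has $d/|G_y|$ points over each $y\in\bbP\setminus Y$. Therefore
\[
\chi=d-\frac1d\int_F|G_y|^2=d-\frac1d\sum_{m\mid d}J(m)\,\chi(F\cap V_m).
\]
Now (F2), (F3) and $\sum_{m\mid d}J(m)=d^2$ give \eqref{eq:chi}.
\end{proof}

To evaluate \eqref{eq:chi} quickly, write its product as $A_mB_m$, where $A_m$ collects the odd weights and $B_m$ the even ones.
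Expanding $B_m$ gives $\sum_{m\mid d}J(m)B_m=d(d-4s+4n)$, so
\[
\chi=d-4s+4n+\frac1d\sum_{m\mid d}J(m)(A_m-1)B_m .
\]
Only those $m$ dividing $a$ or $b$ contribute, and there are at most four.

\begin{exmp}
For $(1,1,21,21,12,28)$ we have $d=84$, $s=10$ and $n=1$, so $k=0$.
The terms $m=1,3,7,21$ give
\[
\chi=48+\frac{(249^2-1)\cdot12-8\cdot8\cdot6-48\cdot8\cdot2+384\cdot8}{84}=8928 .
\]
We have $b^2=6$, and $b^3=0$ because $\lcm(21,12)=\lcm(21,28)=d$.
By \eqref{eq:b4}, $b^4_+=2977$ and $b^4_-=1473$.
\end{exmp}

\section{Results and remarks}\label{sec:results}

\begin{thm}\label{thm:main}
Up to order there are exactly twenty-five admissible systems of weights, namely the systems $(a,a,b,b,4p,4q)$ of Table \ref{tab:results}.
For each of them and each integer $0\leq k<n/2$, Joyce's construction gives a compact simply-connected $8$-manifold with holonomy $\Spin(7)$ and the Betti numbers shown.
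\end{thm}
\begin{proof}
The first statement is Proposition \ref{prop:list}.
For the second, choose $Y$ by Lemma \ref{lem:real}, and substitute the weights into Proposition \ref{prop:betti} and \eqref{eq:b4}.
\end{proof}

\begin{table}[htbp]
\begin{tabular}{|r r r r|r|r|c|c|c|c|}
\hline
$a$&$b$&$4p$&$4q$&$n$&$\chi$&$b^2$&$b^3$&$b^4_+$&$b^4_-$\\
\hline
1&1&4&4&3&4896&$k$&0&$1639-k$&$807-k$\\
1&1&4&8&2&9504&0&0&3175&1575\\
1&1&8&12&1&23328&0&0&7783&3879\\
1&5&8&20&1&7440&0&6&2493&1237\\
\hline
1&9&4&4&7&4224&$k$&0&$1415-k$&$695-k$\\
5&13&4&4&11&864&$k$&0&$295-k$&$135-k$\\
1&13&4&8&5&5952&$k$&0&$1991-k$&$983-k$\\
1&21&4&16&4&11760&$k$&0&$3927-k$&$1951-k$\\
5&25&4&16&5&1440&$k$&0&$487-k$&$231-k$\\
1&21&12&28&1&8928&6&0&2977&1473\\
1&37&8&28&2&17712&0&0&5911&2943\\
1&53&20&32&1&18144&0&0&6055&3015\\
21&49&4&24&7&768&$8+k$&0&$255-k$&$111-k$\\
1&69&16&52&1&30240&0&0&10087&5031\\
\hline
3&3&4&8&3&1824&$k$&0&$615-k$&$295-k$\\
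3&15&4&8&6&1488&$k$&0&$503-k$&$239-k$\\
7&11&8&44&1&720&0&15&262&126\\
3&19&4&12&5&1440&$k$&36&$523-k$&$267-k$\\
3&31&4&24&4&2880&$k$&45&$1012-k$&$516-k$\\
3&23&8&12&3&1104&$k$&55&$430-k$&$230-k$\\
3&47&8&36&2&3072&0&69&1100&572\\
3&31&12&16&2&1056&0&105&464&272\\
3&59&20&36&1&2112&0&116&827&459\\
3&79&16&60&1&4080&0&117&1484&788\\
3&55&24&28&1&1536&0&162&681&409\\
\hline
\end{tabular}
\bigskip
\caption{\label{tab:results}The admissible weights and the Betti numbers of $M$, where $0\leq k<n/2$ and $\chi=2\chi(M)$. The weights in the first block are due to Joyce \cite{Joyce99}, and those in the second to Clancy \cite{Clancy}.}
\end{table}

The fourteen rows with $a\equiv1\pmod4$ are exactly Clancy's weights.
As a further check, Lemma \ref{lem:reduce} yields eighteen systems with $a\equiv1\pmod 4$ before crepant resolutions are considered, and this is the number his search returned.
His Betti numbers agree with ours except in four rows.

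Two of the differences appear to be misprints.
For $(1,1,1,1,8,12)$ he has $b^4_+=7784$, and for $(1,1,13,13,4,8)$ his $b^4_+$ and $b^4_-$ are interchanged.
Both entries contradict $\hat A(M)=1$.

The other two concern the systems \eqref{eq:full}.
There we agree on $b^2+b^4_\pm$, but he lists $0\leq b^2\leq2$ and $0\leq b^2\leq9$, where we find $b^2=6$ and $8\leq b^2\leq11$.
His argument allows the number of exchanged pairs of points to be chosen freely, which is possible only on $L$.
No other equivariant crepant resolution can give the smaller values.
By Section \ref{sec:crepant} it has the same exceptional divisors, and the exchanged pairs give independent invariant classes $[E]-[\tau E]$.

Clancy's qualitative conclusions can be read from the table.
One family of hypersurfaces can produce several different manifolds, the sum $b^2+b^4_-$ is constant in each family, and the largest value of $b^4$ is $15118$.
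In the last eight rows $b^3$ exceeds $33$, the maximum recorded in \cite{Lee} for the examples of \cite{Joyce96,Joyce99,Clancy}.

\end{document}
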